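\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\cn}{\mathrm{cn}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ev}{\mathrm{ev}}

\begin{document}

\title{Homomorphism Complexes of Sparse Graphs and Sharp Chromatic Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Lov\'asz conjectured that $\chi(H)\geq d+k+2$ whenever $\Hom(T,H)$ is $k$-connected or empty for every graph $T$ of maximum degree at most $d$.
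  We prove this bound, which is best possible, in three settings.
  It holds for all $d$ and $k$ when maximum degree is replaced by degeneracy.
  It holds for $k=0$ and maximum degree when connectivity is strengthened to bounded diameter, even if $T$ ranges only over trees.
  It holds for $k=0$ exactly as conjectured when the poset of closed sets of $H$ is Cohen--Macaulay, by an argument with maximal chains.
  For arbitrary $H$ we improve the bound of Brightwell and Winkler to $\chi(H)\geq (d+5)/2$.
  We do not decide the conjecture in its original form.
\end{abstract}

\maketitle

\section{Introduction}

Lov\'asz~\cite{Lovasz} bounded the chromatic number of a graph $H$ by the connectivity of its neighborhood complex, and he later introduced the complexes $\Hom(T,H)$ in search of further bounds of this kind.
Babson and Kozlov~\cite{BK1,BK2} obtained such bounds when $T$ is a complete graph or an odd cycle, and Schultz~\cite{Schultz} showed that the cycle bounds are essentially implied by the original one.
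Braun and Hough~\cite{BH}, who carried the construction over to maximal chains in graded posets, remark that the hoped-for general theory has not materialized.
One precise form of that hope is the following conjecture of Lov\'asz; see~\cite[Conjecture 6.2.7]{Kozlov} and~\cite[Conjecture 4.2]{DS}.

\begin{conjecture}\label{conj}
  Let $H$ be a finite graph with an edge, and let $d\geq 1$ and $k\geq 0$.
  If $\Hom(T,H)$ is $k$-connected or empty for every finite graph $T$ of maximum degree at most $d$, then $\chi(H)\geq d+k+2$.
\end{conjecture}

The graph $K_{d+k+2}$ satisfies the hypothesis, by a theorem of \v{C}uki\'c and Kozlov~\cite{CK}.
For general $k$, Dochtermann and Schultz~\cite{DS} proved a bound whose dependence on $d$ is logarithmic.
For $k=0$, Brightwell and Winkler~\cite{BW} settled the case $\chi(H)\leq 3$ and proved that $\chi(H)\geq (d+3)/2$.
This is their bound as stated in~\cite{FKM}; it is quoted as $d/2+2$ in~\cite{Kozlov,DS}.
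Fadnavis, Kahle and Martinez-Figueroa~\cite{FKM} verified the case $k=0$ for a range of random graphs and record it as open in general.

In this paper we reach the conjectured bound in three ways.
First, it holds for all $d$ and $k$ if $T$ ranges over $d$-degenerate graphs; the case $d=1$ is Lov\'asz's original theorem.
Second, $\chi(H)\geq d+2$ as soon as the complexes $\Hom(T,H)$ have bounded diameter while $T$ ranges over trees of maximum degree $d$.
The graph $K_{d+2}$ has this property, so this removes the factor of two in the Brightwell--Winkler bound at the price of a uniformity assumption.
Third, the case $k=0$ holds as stated when the poset of closed sets of $H$ is Cohen--Macaulay.
With no additional assumption we obtain $\chi(H)\geq (d+5)/2$.
These results fall short of deciding Conjecture~\ref{conj} itself, and our last example shows where the method stops.

The paper is organized as follows.
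Section~\ref{sec:tools} collects the facts we need from topology and convexity.
Section~\ref{sec:hom} defines homomorphism complexes and gives a criterion for two homomorphisms to be far apart.
Section~\ref{sec:chains} applies this criterion to walks on maximal chains.
Section~\ref{sec:degenerate} treats degenerate test graphs, and Section~\ref{sec:degree} contains our main theorem on test graphs of bounded degree.
Section~\ref{sec:examples} gives examples, including those showing sharpness.

\section{Tools from Topology and Convexity}\label{sec:tools}

Graphs are finite and simple unless stated otherwise, and $H$ always has at least one edge.
We write $N(v)$ for the neighborhood of a vertex $v$, and $\cn(A)$ for the set of common neighbors of a set $A\subseteq V(H)$.

\begin{definition}
  The \emph{neighborhood complex} $\N(H)$ is the simplicial complex whose faces are the sets $A$ with $\cn(A)\neq\emptyset$.
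  The \emph{poset of closed sets} $P(H)$ consists of the nonempty sets of the form $\cn(A)$ with $A\neq\emptyset$, ordered by inclusion.
\end{definition}

Since $\cn\circ\cn\circ\cn=\cn$, the map $\cn$ is an order-reversing involution of $P(H)$.
A nonempty intersection of elements of $P(H)$ again lies in $P(H)$.
If $X$ is a minimal element and $v\in X$, then $\cn(\cn(\{v\}))\subseteq X$ forces equality, and hence
\begin{equation}\label{eqn:minimal}
  N(v)=\cn(X)\qquad\text{for $X$ minimal and $v\in X$.}
\end{equation}

The next theorem is due to Lov\'asz~\cite{Lovasz}, and its homological form to Walker~\cite{Walker}.

\begin{theorem}\label{thm:lovasz}
  The order complex of $P(H)$ is homotopy equivalent to $\N(H)$.
  If $\widetilde{H}_j(\N(H);\ZZ_2)=0$ for all $j\leq k$, and in particular if $\N(H)$ is $k$-connected, then $\chi(H)\geq k+3$.
\end{theorem}

We will also use the Hurewicz theorem~\cite[Theorem 4.32]{Hatcher} and Carath\'eodory's theorem for cones.

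\begin{theorem}\label{thm:cara}
  In a real vector space of dimension $q$, a nonnegative combination of a set of vectors is a nonnegative combination of at most $q$ of them.
\end{theorem}

\section{Homomorphism Complexes}\label{sec:hom}

\subsection{General constructions}

\begin{definition}
  The complex $\Hom(T,H)$ has a cell for each family $(A_\tau)_{\tau\in V(T)}$ of nonempty subsets of $V(H)$ such that, for every edge $\sigma\tau$ of $T$, each vertex of $A_\sigma$ is adjacent to each vertex of $A_\tau$.
  The cell is the product of the simplices on the sets $A_\tau$.
\end{definition}

A point of $\Hom(T,H)$ is thus a family $(p_\tau)$ of probability vectors on $V(H)$ whose supports form a cell.
The vertices of the complex are the graph homomorphisms $T\to H$.

\begin{example}\label{ex:edge}
  Let $T$ be bipartite and let $uv$ be an edge of $H$.
  Sending one side of $T$ to $u$ and the other to $v$ gives a homomorphism, and exchanging $u$ and $v$ gives a second one.
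  We call these the two \emph{edge maps}.
  In particular, $\Hom(T,H)$ is nonempty.
\end{example}

\begin{definition}
  The \emph{distance} between homomorphisms $\varphi$ and $\psi$ is the least $R$ for which there are homomorphisms $\varphi=\varphi_0,\varphi_1,\ldots,\varphi_R=\psi$ with $\varphi_j$ and $\varphi_{j+1}$ in a common cell for each $j$.
  The \emph{diameter} of $\Hom(T,H)$ is the largest such distance.
\end{definition}

The distance is finite exactly when $\varphi$ and $\psi$ lie in the same component.
Note that a single step may change many vertices at once.

\subsection{Locked homomorphisms}

A \emph{labeling} of $H$ is a function $x$ on $V(H)$ that takes different values at adjacent vertices.

\begin{definition}
  A homomorphism $\varphi:T\to H$ is \emph{locked at $\tau$}, with respect to a labeling $x$, if the following holds.
  Whenever $w\in V(H)$ has a neighbor labeled $x(\varphi(\sigma))$ for every neighbor $\sigma$ of $\tau$, we have $x(w)=x(\varphi(\tau))$.
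\end{definition}

\begin{theorem}\label{thm:lock}
  Let $T$ be bipartite, let $\tau_0\in V(T)$, and suppose that $\varphi:T\to H$ is locked at every vertex at distance less than $R$ from $\tau_0$.
  Then $\Hom(T,H)$ has diameter greater than $R$.
  In particular, if $\varphi$ is locked at every vertex, then $\Hom(T,H)$ is disconnected.
\end{theorem}

\begin{proof}
  Let $\varphi=\varphi_0,\ldots,\varphi_R$ be a sequence with consecutive terms in a common cell.
  We show by induction that $x\circ\varphi_j=x\circ\varphi$ on the ball of radius $R-j$ about $\tau_0$.
  Let $\tau$ lie in the ball of radius $R-j-1$.
  For every neighbor $\sigma$ of $\tau$, the vertex $\varphi_{j+1}(\tau)$ is adjacent to $\varphi_j(\sigma)$, whose label is $x(\varphi(\sigma))$ by induction.
  Since $\varphi$ is locked at $\tau$, we get $x(\varphi_{j+1}(\tau))=x(\varphi(\tau))$.

  Thus all homomorphisms within distance $R$ of $\varphi$ give $\tau_0$ the same label.
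  The two edge maps give $\tau_0$ different labels, so one of them is at distance greater than $R$ from $\varphi$.
\end{proof}

\section{Maximal Chains of Closed Sets}\label{sec:chains}

For a graded poset, the edges of the complex studied in~\cite{BH} join maximal chains that differ in one element.
We use these moves in $P(H)$, changing the elements of a chain in turn from bottom to top.
In the face poset of a polytope, this walk traces out a Petrie polygon~\cite{Coxeter}.

\begin{theorem}\label{thm:petrie}
  Let $r$ be the largest number of elements in a chain of $P(H)$, and suppose that $\widetilde{H}_{r-1}(P(H);\ZZ_2)\neq 0$.
  Then $\Hom(T,H)$ is disconnected for some finite $r$-regular bipartite graph $T$.
\end{theorem}

\begin{proof}
  Let $Z$ be a nonzero reduced $(r-1)$-cycle, viewed as a set of $r$-element chains.
  Every chain with $r-1$ elements lies in an even number of members of $Z$.
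  Hence for each $i$ there is a fixed-point-free involution $s_i$ of $Z$ that changes only the $i$-th element of a chain.
  Fix $C\in Z$, and for $t\in\ZZ$ write
  \[
    (s_r\cdots s_2s_1)^t\,C=(X_1^t\subset X_2^t\subset\cdots\subset X_r^t) \, .
  \]
  Then $X_i^{t+1}\neq X_i^t$ for all $i$, and $Z$ contains each intermediate chain
  \[
    X_1^{t+1}\subset\cdots\subset X_i^{t+1}\subset X_{i+1}^t\subset\cdots\subset X_r^t \, .
  \]
  These chains have the greatest possible length.
  So consecutive elements form cover relations, $X_1^t$ is minimal, and $X_r^t$ is maximal.

  For $i\geq 2$, the sets $X_i^t$ and $X_i^{t+1}$ are distinct covers of $X_{i-1}^{t+1}$.
  Their intersection lies in $P(H)$, so it equals $X_{i-1}^{t+1}$.
  For $i\leq r-1$, the set $X_{i+1}^t$ covers both $X_i^t$ and $X_i^{t+1}$, and applying $\cn$ gives in the same way $\cn(X_{i+1}^t)=\cn(X_i^t)\cap\cn(X_i^{t+1})$.
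  Iterating these two identities yields
  \begin{equation}\label{eqn:petrie}
    X_1^t=\bigcap_{j=t-r+1}^{t}X_r^j \qquad\text{and}\qquad \cn(X_r^j)=\bigcap_{t=j}^{j+r-1}\cn(X_1^t) \, .
  \end{equation}

  Let $M\geq r$ be a multiple of the order of the permutation $s_r\cdots s_1$.
  Let $T$ have vertices $a_t$ and $b_j$ for $t,j\in\ZZ/M\ZZ$, with $a_t$ adjacent to $b_j$ when $t-j\in\{0,\ldots,r-1\}$.
  Choose $\varphi(a_t)\in X_1^t$ and $\varphi(b_j)\in\cn(X_r^j)$.
  By~\eqref{eqn:minimal} we have $N(\varphi(a_t))=\cn(X_1^t)$ and $N(\varphi(b_j))=X_r^j$, so $\varphi$ is a homomorphism by~\eqref{eqn:petrie}.

  Label each vertex of $H$ by its neighborhood.
  If $w$ has a neighbor labeled $X_r^j$, then $w\in X_r^j$.
  If this holds for all $j$ with $b_j$ adjacent to $a_t$, then $w\in X_1^t$ by~\eqref{eqn:petrie}, and $N(w)=N(\varphi(a_t))$ by~\eqref{eqn:minimal}.
  So $\varphi$ is locked at $a_t$.
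  The second identity in~\eqref{eqn:petrie} shows likewise that $\varphi$ is locked at $b_j$, and Theorem~\ref{thm:lock} applies.
\end{proof}

\begin{corollary}\label{cor:cm}
  Conjecture~\ref{conj} holds for $k=0$ whenever the reduced $\ZZ_2$-homology of $P(H)$ vanishes below the top dimension.
  In particular, it holds when $P(H)$ is Cohen--Macaulay over $\ZZ_2$.
\end{corollary}

\begin{proof}
  Theorem~\ref{thm:lovasz} gives $\chi(H)\geq r+1$.
  It also shows that the top homology is nonzero, because $\chi(H)$ is finite.
  By Theorem~\ref{thm:petrie}, the hypothesis of the conjecture forces $d\leq r-1$.
\end{proof}

\begin{example}
  For $H=K_n$, the poset $P(H)$ is the proper part of a Boolean algebra and $r=n-1$.
  The cycle $Z$ is the set of all permutations, and $s_i$ exchanges the entries in positions $i$ and $i+1$.
  The product $s_r\cdots s_1$ is a cyclic shift, and with $M=n$ we obtain $T=K_n\times K_2$.
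\end{example}

\section{Degenerate Test Graphs}\label{sec:degenerate}

A graph is \emph{$d$-degenerate} if each nonempty subgraph has a vertex of degree at most $d$.
This is the case for a bipartite graph in which all vertices on one side have degree at most $d$.

\begin{theorem}\label{thm:degenerate}
  Let $d\geq 1$ and $k\geq 0$.
  If $\Hom(T,H)$ is $k$-connected for every $d$-degenerate bipartite graph $T$, then $\N(H)$ is $(d+k-1)$-connected.
  Consequently, $\chi(H)\geq d+k+2$.
\end{theorem}

The proof approximates spaces of maps by homomorphism complexes, as in~\cite{Schultz,DS}.
The point is to choose test graphs whose degeneracy grows only linearly with the dimension.

For a finite simplicial complex $K$, let $T_K$ be the bipartite graph joining each nonempty face $F$ to the vertices $a\in F$.
If $\dim K\leq d-1$, then $T_K$ is $d$-degenerate.
Writing points of $|K|$ in barycentric coordinates $z=(z_a)$, define
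\[
  \ev:|K|\times\Hom(T_K,H)\to|\N(H)|, \qquad \ev(z,p)=\sum_a z_a\,p_a \, .
\]
If $F$ is the support of $z$, then any vertex in the support of $p_F$ is a common neighbor of the support of this sum.
So $\ev$ is well defined, and it is clearly continuous.

\begin{claim}\label{claim:approx}
  Let $K$ and $L$ be finite simplicial complexes, and let $g:|K|\times|L|\to|\N(H)|$ be continuous.
  After subdividing $K$ and $L$, there is a continuous map $G:|L|\to\Hom(T_K,H)$ such that $g$ is homotopic to $(z,y)\mapsto\ev(z,G(y))$.
\end{claim}

\begin{proof}
  Write $\St$ for the closed star of a vertex.
  By the Lebesgue number lemma, we may subdivide so that for all vertices $a\in K$ and $b\in L$, the set $g(\St(a)\times\St(b))$ lies in the open star of some vertex $h(a,b)$ of $\N(H)$.
  In other words, $h(a,b)$ belongs to the support of $g(z,y)$ for every $(z,y)\in\St(a)\times\St(b)$.

  Let $F$ be a nonempty face of $K$, let $z\in|F|$, and let $b$ be a vertex of $L$.
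  The support of $g(z,b)$ contains $h(a,b')$ for all $a\in F$ and all vertices $b'$ of $\St(b)$.
  These vertices of $H$ therefore have a common neighbor $w(F,b)$.
  Set
  \[
    G(y)_a=\sum_b y_b\,h(a,b) \qquad\text{and}\qquad G(y)_F=\sum_b y_b\,w(F,b) \, .
  \]
  If $a\in F$ and $b,b'$ lie in the support of $y$, then $w(F,b)$ is adjacent to $h(a,b')$.
  Hence $G(y)\in\Hom(T_K,H)$.
  Finally, the support of $\ev(z,G(y))=\sum_{a,b}z_ay_b\,h(a,b)$ is contained in the support of $g(z,y)$, so the two maps are joined by a straight-line homotopy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degenerate}]
  Suppose that $\dim K\leq d-1$ and that $L$ is a point or a sphere of dimension at most $k$.
  By hypothesis, the map $G$ of Claim~\ref{claim:approx} is homotopic to the constant map at an edge map $\varepsilon$.
  Since $\ev(\,\cdot\,,\varepsilon)$ is constant, every map $|K|\times|L|\to|\N(H)|$ is null-homotopic.

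  We now show by induction on $i\leq d+k-1$ that every map $f:S^i\to|\N(H)|$ is null-homotopic.
  If $i\leq d-1$, take $K=S^i$ and let $L$ be a point.
  If $d=1$ and $i\geq 1$, let $K$ be a point and take $L=S^i$.
  In the remaining case $i\geq d\geq 2$, take $K=S^{d-1}$ and $L=S^{i-d+1}$, and let $c:|K|\times|L|\to S^i$ have degree one.
  Then $f\circ c$ is null-homotopic, so $f$ sends the fundamental class of $S^i$ to zero.
  By induction $\N(H)$ is $(i-1)$-connected, and the Hurewicz theorem shows that $f$ is null-homotopic.
  The chromatic bound follows from Theorem~\ref{thm:lovasz}.
\end{proof}

\section{Test Graphs of Bounded Degree}\label{sec:degree}

We now return to maximum degree.
The main result of this section is the following.

\begin{theorem}\label{thm:main}
  Let $H$ be $n$-colorable.
  \begin{enumerate}
  \item[(a)] If $T$ is the ball of radius $R$ in the $(n-1)$-regular tree, then $\Hom(T,H)$ has diameter greater than $R$.
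  \item[(b)] Let $n\geq 3$, and let $s$ and $t$ be positive integers with $st\geq (n-2)^2$.
    Then $\Hom(T,H)$ is disconnected for some finite bipartite graph $T$ whose degrees are at most $n-2+s$ on one side and at most $n-2+t$ on the other.
  \end{enumerate}
\end{theorem}

Brightwell and Winkler~\cite{BW} proved that $n$-colorable graphs exhibit long range action on the tree in which every vertex has $n-1$ children, and we borrow from them the idea of replacing colors by vectors.
To save one neighbor, we use that an optimal arrangement of vectors carries a symmetric equilibrium stress, in the sense of rigidity theory~\cite{Connelly}.
The symmetry lets the parent of a vertex serve as one of the $n-1$ neighbors that lock it.

The proof has three parts.
We first construct the stress, then use it on trees, and finally close the trees up into finite graphs.
Throughout, we put $q=n-2$.

\subsection{The equilibrium}

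For a family $x=(x_v)_{v\in V(H)}$ of unit vectors in $\RR^{n-1}$, let
\[
  \lambda(x)=\max_{uv\in E(H)}\langle x_u,x_v\rangle \, .
\]
By compactness we may fix $x$ minimizing this quantity, and we write $\lambda=\lambda(x)$.
Sending the $n$ color classes to the vertices of a regular simplex shows that $\lambda\leq -1/(n-1)<0$.
In particular, $v\mapsto x_v$ is a labeling of $H$.

\begin{claim}\label{claim:lock}
  Let $\varphi:T\to H$ be a homomorphism and let $\tau\in V(T)$.
  If $\lambda x_{\varphi(\tau)}$ lies in the convex hull of the vectors $x_{\varphi(\sigma)}$, where $\sigma$ ranges over the neighbors of $\tau$, then $\varphi$ is locked at $\tau$.
\end{claim}

\begin{proof}
  Suppose that $w$ has a neighbor labeled $x_{\varphi(\sigma)}$ for each such $\sigma$.
  Then $\langle x_w,x_{\varphi(\sigma)}\rangle\leq\lambda$ for each $\sigma$, and taking a convex combination gives $\lambda\langle x_w,x_{\varphi(\tau)}\rangle\leq\lambda$.
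  As $\lambda<0$, we get $\langle x_w,x_{\varphi(\tau)}\rangle\geq 1$.
  Both vectors have length one, so they are equal.
\end{proof}

\begin{claim}\label{claim:stress}
  There are weights $\omega_{uv}=\omega_{vu}\geq 0$ on the edges of $H$, not all zero, such that
  \begin{equation}\label{eqn:stress}
    \sum_{u\in N(v)}\omega_{uv}\,(x_u-\lambda x_v)=0\qquad\text{for every }v\in V(H) \, ,
  \end{equation}
  and such that $\langle x_u,x_v\rangle=\lambda$ whenever $\omega_{uv}>0$.
\end{claim}

\begin{proof}
  Call an edge $uv$ \emph{tight} if $\langle x_u,x_v\rangle=\lambda$, and let $W=\bigoplus_v x_v^{\perp}$.
  For a tight edge $uv$, let $g_{uv}\in W$ have component $x_u-\lambda x_v$ at $v$, component $x_v-\lambda x_u$ at $u$, and no other nonzero component.
  It suffices to show that $0$ is a convex combination of the vectors $g_{uv}$.

  If it is not, there is $\delta\in W$ with $\langle g_{uv},\delta\rangle<0$ for every tight edge.
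  Replace each $x_v$ by the unit vector in the direction of $x_v+\epsilon\delta_v$.
  On a tight edge, the derivative of the inner product at $\epsilon=0$ is
  \[
    \langle\delta_u,x_v\rangle+\langle x_u,\delta_v\rangle=\langle g_{uv},\delta\rangle<0 \, .
  \]
  For small $\epsilon>0$, all edges then have inner product less than $\lambda$, contradicting the choice of $x$.
\end{proof}

An \emph{arc} is an ordered pair $(u,v)$ with $\omega_{uv}>0$.
Arcs exist, and the reverse of an arc is an arc.

\begin{claim}\label{claim:succ}
  For each arc $e=(u,v)$ there are arcs $(v,w_1),\ldots,(v,w_q)$, not necessarily distinct, such that $\lambda x_v$ lies in the convex hull of $x_u,x_{w_1},\ldots,x_{w_q}$.
\end{claim}

\begin{proof}
  By~\eqref{eqn:stress}, the vector $-(x_u-\lambda x_v)$ is a nonnegative combination of the vectors $x_w-\lambda x_v$ with $\omega_{vw}>0$.
  All of these lie in the $q$-dimensional space $x_v^{\perp}$, so by Theorem~\ref{thm:cara} at most $q$ of them are needed.
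  Padding the list with copies of $u$, we obtain $w_1,\ldots,w_q$ and $c_i\geq 0$ with
  \[
    x_u+\sum_{i=1}^q c_i\,x_{w_i}=\Bigl(1+\sum_{i=1}^q c_i\Bigr)\lambda x_v \, . \qedhere
  \]
\end{proof}

We fix such a list for every arc $e$, and call $(v,w_i)$ the \emph{$i$-th successor} of $e$.

\subsection{Trees}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
  We define $\varphi$ on the $(q+1)$-regular tree, working outward from a root.
  Choose an arc $(u,v)$ with successors $(v,w_i)$.
  Send the root to $v$ and its neighbors to $u,w_1,\ldots,w_q$.

  Suppose that a non-root vertex has been sent to $v'$ and its parent to $u'$, where $(u',v')$ is an arc.
  Send its $q$ children to the heads of the $q$ successors of $(u',v')$.
  Every edge directed away from the root is then sent to an arc, so the construction continues and produces a homomorphism.

  By Claims~\ref{claim:lock} and~\ref{claim:succ}, this homomorphism is locked at every vertex.
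  Its restriction to the ball of radius $R$ is locked at all vertices at distance less than $R$ from the root, and Theorem~\ref{thm:lock} applies.
\end{proof}

\subsection{Finite graphs}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
  For arcs $e$ and $e'$, let $m(e,e')$ be the number of indices $i$ such that $e'$ is the $i$-th successor of $e$.
  The matrix $m/q$ is stochastic with rational entries, so it has a rational stationary distribution.
  Clearing denominators gives nonnegative integers $\pi(e)$, not all zero, with
  \begin{equation}\label{eqn:stationary}
    \sum_e\pi(e)\,m(e,e')=q\,\pi(e')\qquad\text{for every arc }e' \, .
  \end{equation}

  Assume that $s\leq t$, and put $s'=\min(s,q)$, so that $1\leq q^2/s'\leq t$.
  Let $A$ consist of $s'\pi(e)$ copies of each arc $e$, and let $B$ consist of $q\,\pi(e)$ further copies of each arc $e$.
  Every copy of $e$ makes $q$ \emph{requests}, the $i$-th of which asks for a copy of the $i$-th successor of $e$ on the opposite side.

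  By~\eqref{eqn:stationary}, the side $A$ makes $s'q\,\pi(e')$ requests for $e'$.
  We distribute them so that each copy of $e'$ in $B$ receives exactly $s'$.
  The side $B$ makes $q^2\pi(e')$ requests for $e'$.
  We distribute these as evenly as possible among the $s'\pi(e')$ copies in $A$, so that each receives at least one and at most $t$.

  Let $T$ be the bipartite graph on $A\cup B$ in which two copies are adjacent if one receives a request from the other.
  Degrees are at most $q+s$ in $B$ and at most $q+t$ in $A$.
  Sending each copy of an arc $(u,v)$ to $v$ defines a homomorphism $\varphi:T\to H$.

  Let $\tau$ be a copy of $(u,v)$.
  The requests made by $\tau$ give it neighbors sent to $w_1,\ldots,w_q$.
  It also receives a request, necessarily from a copy of an arc with head $u$, so it has a neighbor sent to $u$.
  By Claims~\ref{claim:lock} and~\ref{claim:succ}, $\varphi$ is locked at $\tau$.
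  Theorem~\ref{thm:lock} now shows that $\Hom(T,H)$ is disconnected.
\end{proof}

\begin{corollary}\label{cor:main}
  Let $d\geq 1$.
  \begin{enumerate}
  \item[(a)] If the diameters of $\Hom(T,H)$ are bounded as $T$ ranges over finite trees of maximum degree at most $d$, then $\chi(H)\geq d+2$.
  \item[(b)] If $d\geq 2$ and $\Hom(T,H)$ is connected for every bipartite $T$ with degrees at most $d$ on one side and at most $d(d-1)$ on the other, then $\chi(H)\geq d+2$.
  \item[(c)] If $\Hom(T,H)$ is connected for every bipartite $T$ of maximum degree at most $d$, then $\chi(H)\geq (d+5)/2$.
  \end{enumerate}
\end{corollary}

\begin{proof}
  For (a) and (b), suppose that $H$ is $(d+1)$-colorable and apply Theorem~\ref{thm:main} with $n=d+1$, taking $s=1$ and $t=(d-1)^2$ in the second case.
  For (c), the complex $\Hom(K_2,H)$ is connected, so $H$ is not bipartite.
  Theorem~\ref{thm:main}(b) with $n=\chi(H)$ and $s=t=n-2$ then gives $d\leq 2n-5$.
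\end{proof}

\begin{remark}
  In part (a) it is enough that the diameters be $o(\log|V(T)|)$, since a ball of radius $R$ has at most exponentially many vertices.
  The proof also shows that the case $k=0$ of Conjecture~\ref{conj} becomes true if the infinite $d$-regular tree is admitted as a test graph, with connectivity understood as finite distance.
\end{remark}

\section{Examples and Special Cases}\label{sec:examples}

\subsection{Complete graphs}

Malen~\cite{Malen} proved that $\Hom(T,K_n)$ is $(n-d-2)$-connected for every $d$-degenerate graph $T$.
Hence $K_{d+k+2}$ shows that Theorem~\ref{thm:degenerate} is sharp for all $d$ and $k$.
The same theorem shows that Corollary~\ref{cor:main}(b) is sharp.
Corollary~\ref{cor:main}(a) is sharp as well, by the following standard recoloring argument.

\begin{theorem}\label{thm:complete}
  If $T$ has maximum degree at most $d$, then $\Hom(T,K_{d+2})$ has diameter at most $2(d+2)$.
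\end{theorem}

\begin{proof}
  To reach a given coloring $\psi$, perform two steps for each color $c$ in turn.
  First move every vertex currently colored $c$ to another color that is absent from its neighborhood.
  Then give the color $c$ to every vertex of $\psi^{-1}(c)$.
  Each step changes an independent set and so stays within a cell.
  After these two steps, the vertices of $\psi^{-1}(c)$ never move again.
\end{proof}

\subsection{Self-dual polytopes}

Let $Q$ be a convex polytope whose face lattice has an order-reversing involution $F\mapsto F^*$ such that no vertex $v$ lies in the facet $v^*$.
Let $H$ be the graph on the vertices of $Q$ in which $u$ and $v$ are adjacent when $u\in v^*$.
Complete graphs arise in this way from simplices, odd cycles from odd polygons, and odd wheels from pyramids over odd polygons.

The closed sets of $H$ are the vertex sets of the nonempty proper faces of $Q$.
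Thus the order complex of $P(H)$ is a sphere, and Corollary~\ref{cor:cm} proves the case $k=0$ of Conjecture~\ref{conj} for all of these graphs.

\subsection{The remaining factor of two}

Theorem~\ref{thm:main} locks a tree of degree $q+1$, but a finite graph only of degree $2q$.
The existence of a locked tree is not by itself enough to narrow this gap.

\begin{theorem}
  For each $q\geq 2$ there is a graph $H$ such that the $(q+1)$-regular tree has a homomorphism to $H$ that is locked everywhere, while $\Hom(T,H)$ is connected for every finite graph $T$ of maximum degree at most $2q-1$.
\end{theorem}

\begin{proof}
  Let $Y$ be a $2q$-regular graph with no $4$-cycle, oriented so that every out-neighborhood has size $q$.
  Call a set $S\subseteq V(Y)$ \emph{small} if it contains no out-neighborhood.
  For each small set $S$, add $2q+1$ new vertices whose neighborhood in $Y$ is exactly $S$, and join all new vertices into one clique $K$.
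  Let $H$ be the resulting graph, with each vertex as its own label.

  Each $v\in V(Y)$ is the only common neighbor in $H$ of its out-neighbors.
  So we obtain a locked homomorphism from the tree by arranging that each vertex sent to $v$ has $q$ children sent to the out-neighbors of $v$.

  Now let $\varphi:T\to H$, where $T$ is finite with maximum degree at most $2q-1$, and suppose that $U=\varphi^{-1}(V(Y))$ is nonempty.
  Orient the edges inside $U$ according to their images.
  There are fewer than $q|U|$ of them, so some $\tau\in U$ has out-degree less than $q$.
  Let $S$ be the set of vertices of $Y$ that are images of neighbors of $\tau$.
  Then $S$ does not contain the out-neighborhood of $\varphi(\tau)$, and it contains no other out-neighborhood because $Y$ has no $4$-cycle.
  Thus $S$ is small, and we may move $\tau$ to one of the new vertices for $S$ that is not used by a neighbor of $\tau$.

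  Repeating this step connects $\varphi$ to a homomorphism into $K$.
  Since $K$ has at least $2q+1$ vertices, any two such homomorphisms are connected by the argument of Theorem~\ref{thm:complete}.
\end{proof}

These graphs contain large cliques, so they do not contradict Conjecture~\ref{conj}.
They show that a proof of the case $k=0$ for finite test graphs must use more about an $n$-coloring than the locked tree that it provides.

\end{document}
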